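\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\introthm}[3]{\par\medskip\noindent\textbf{#1 #2.} {\itshape #3}\par\medskip}
\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\hat}[1]{\widehat{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nor}[1]{\lVert #1\rVert}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\Kac}{\mathrm{Kac}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\id}{\mathrm{id}}
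\DeclareMathOperator{\stker}{StKer}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Index}{Index}

\title[Descent of finite index quantum subgroups]{An elementary proof of descent for finite index quantum subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hoshino's theorem describing the finite index
quantum subgroups of a discrete quantum group through its
unimodularization. It uses only Peter--Weyl theory and finite dimensional
linear algebra. As an application, we recover the classification of such
subgroups in free products of duals of simply connected compact Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of compact quantum groups founded by S.L.~Woronowicz
(\cite{Wor87}), a quantum subgroup of a discrete quantum group $\Gamma$ is
determined by fusion rules alone: it amounts to a subhypergroup of the
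hypergroup $\Gamma_{\hyp}$ of irreducible representations of
$\hat{\Gamma}$. Complete lists were obtained by A.~Freslon and M.~Weber for
duals of free unitary quantum groups (\cite{FW24}), and by M.~Hoshino and
K.~Kitamura for their free products (\cite{HK24}).

For subgroups of finite index, Hoshino found a constraint which holds for
every $\Gamma$ (\cite[Theorem 4.11]{Hos25}). The objective of this paper is
to give an elementary proof of it. The terminology is recalled in Sections
\ref{sec:prelim} and \ref{sec:descent}.

\introthm{Theorem}{\ref{thrm:main}}{Let $q\colon\Gamma\to\Gamma_{\uni}$ be
the unimodularization of a discrete quantum group, and put
$N=\stker q_{\hyp}$. Then $\Gamma'\mapsto N\backslash\Gamma'_{\hyp}/N$ is a
bijection from the finite index quantum subgroups of $\Gamma$ onto the
finite index subhypergroups of $N\backslash\Gamma_{\hyp}/N$.}

The proof in \cite{Hos25} works with the dual coideal
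$\ell^\infty(\Gamma/\Gamma')$. It relies on duality for coideals and their
module categories (\cite{DCDT24}), decompositions of equivariant Hilbert
modules, S.~Vaes's unitary implementation theorem (\cite{Vae01}),
A.~Chirvasitu's criterion for the existence of expectations (\cite{Chi18}),
and P.M.~So\l tan's results on the maximal Kac quantum subgroup
(\cite{Sol05}).

We work instead with one linear functional on $\cO(\hat{\Gamma})$, the
indicator function $\omega$ of $\Gamma'$. If the index is finite, the
expectation onto $\cO(\hat{\Gamma'})$ has a quasi-basis $(w_k)$ in
$\cO(\hat{\Gamma})$, and
\[
 x\longmapsto\bigl(\omega(w_k^*xw_l)\bigr)_{k,l}
\]
is a finite dimensional $*$-representation having $\omega$ as a matrix
coefficient. A short computation with the trace shows that it factors
through $\cO(\hat{\Gamma_{\uni}})$. Hence so does $\omega$, and this forces
$\Gamma'_{\hyp}$ to contain $N$. We also check that $N$ is normal, which is
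needed to compare indices before and after passing to double cosets.

Several ingredients are familiar. For a group, the matrices above describe
the permutation representation on $\Gamma/\Gamma'$; see \cite{Fim10,SVV22}
for quantum cosets and quasi-regular representations. The statements of
Section \ref{sec:index} are contained in
\cite[Propositions 3.5 and 3.8]{Hos25}, and our proof borrows the
normalization of a frame by the square root of its frame operator (cf.\
\cite{FL02}). Lemma \ref{lemm:trace} is due to So\l tan
(\cite[Appendix A]{Sol05}). Lemma \ref{lemm:kernel} was observed for fusion
categories by A.~Brugui\`eres and S.~Burciu (\cite[Section 3]{BB15}). All of
these are proved below, and no result of \cite{Hos25} is used. We do not
reprove the characterizations in \cite{Hos25} of finite index coideals which
are not assumed to have an expectation, as the theorem does not require them.

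After the preliminaries, Section \ref{sec:index} constructs the quasi-basis.
Section \ref{sec:descent} proves the theorem and then derives an
imprimitivity statement for coideals. Section \ref{sec:free} treats free
products.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compact quantum groups}
We refer to \cite[Chapter 1]{NT13} for the facts in this subsection. Let $\G$
be a compact quantum group, with reduced C*-algebra $C(\G)$ and Haar state
$h$. We write $\cA=\cO(\G)$ for the dense Hopf $*$-algebra, with counit
$\eps$, antipode $S$ and inner product $\ip{x,y}=h(x^*y)$.

Each $\pi\in\irr\G$ is given by a unitary matrix $U_\pi=(u_{ij})$ over $\cA$
with $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$, $\eps(u_{ij})=\delta_{ij}$
and $S(u_{ij})=u_{ji}^*$. We choose the orthonormal basis so that
\begin{equation}\label{eq:S2}
 S^2(u_{ij})=a_i^{-1}a_j\,u_{ij}\qquad\text{for some numbers }a_i>0.
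\end{equation}
Let $\cA_\pi$ be the span of the $u_{ij}$, and put
$\cA_F=\sum_{\pi\in F}\cA_\pi$ for $F\subset\irr\G$. Then $\cA$ is the
orthogonal direct sum of the finite dimensional spaces $\cA_\pi$. More
generally, a subspace $M$ with $\Delta(M)\subset M\otimes\cA$ is the direct
sum of the spaces $M\cap\cA_\pi$. Products of subspaces always mean linear
spans.

\subsection{Discrete quantum groups and hypergroups}
Let $\Gamma$ be the discrete quantum group with $\hat{\Gamma}=\G$. The
hypergroup $\Gamma_{\hyp}$ is the set $\irr\G$ with the multi-valued product
\[
 \pi\sigma=\{\tau\in\irr\G\mid\tau\text{ is a summand of }\pi\otimes\sigma\}.
\]
We have $\cA_\pi\cA_\sigma=\cA_{\pi\sigma}$, and Frobenius reciprocity reads
\[
 \tau\in\pi\sigma\iff\sigma\in\bar{\pi}\tau\iff\pi\in\tau\bar{\sigma}.
\]
A \emph{subhypergroup} $H$ of a hypergroup is a subset containing the unit and
closed under products and conjugation. Its cosets $\pi H$ form a partition,
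and $H$ is \emph{of finite index} if there are finitely many of them. The
double cosets of a subhypergroup $N$ form a hypergroup, in which the product
of $N\pi N$ and $N\sigma N$ consists of the double cosets contained in
$N\pi N\sigma N$.

Quantum subgroups $\Gamma'$ of $\Gamma$ correspond bijectively to
subhypergroups $\Gamma'_{\hyp}$ of $\Gamma_{\hyp}$, by
$\cO(\hat{\Gamma'})=\cA_{\Gamma'_{\hyp}}$; see \cite[Section 2]{Ver04}.

\subsection{Right coideals and conditional expectations}
A \emph{right coideal} is a unital C*-subalgebra $B\subset C(\G)$ with
$\Delta(B)\subset B\otimes C(\G)$. Put $\cB=B\cap\cA$. A conditional
expectation $E\colon C(\G)\to B$ is \emph{equivariant} if
$\Delta E=(E\otimes\id)\Delta$. It then preserves $h$ and each $\cA_\pi$.
Hence $E(\cA)=\cB$, $\Delta(\cB)\subset\cB\otimes\cA$, and
\begin{equation}\label{eq:adj}
 \ip{b,E(v^*x)}=\ip{vb,x}\qquad(b\in\cB,\ v,x\in\cA).
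\end{equation}
In particular $E$ is unique. We define $\omega=\eps\circ E$ on $\cA$.
Applying $\eps\otimes\id$ to the equivariance relation gives
\begin{equation}\label{eq:conv}
 E(x)=(\omega\otimes\id)\Delta(x)=\omega(x_{(1)})x_{(2)}\qquad(x\in\cA).
\end{equation}

Following \cite{Wat90}, a \emph{quasi-basis} for $E$ is a finite family of
pairs $(y_k,z_k)$ in $C(\G)$ such that
$x=\sum_ky_kE(z_kx)=\sum_kE(xy_k)z_k$ for all $x$. The element
$\Index E=\sum_ky_kz_k$ does not depend on the family. As in \cite{Hos25}, we
call $B$ \emph{of finite index} if it has an equivariant expectation with a
quasi-basis, and its \emph{index} is $\nor{\Index E}$.

For a quantum subgroup $\Gamma'$, the coideal $B=C(\hat{\Gamma'})$ always has
an equivariant expectation. It is the identity on $\cA_\pi$ for
$\pi\in\Gamma'_{\hyp}$ and vanishes on the other $\cA_\pi$
(\cite[Section 2]{Ver04}). Therefore
\begin{equation}\label{eq:indicator}
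 (\id\otimes\omega)(U_\pi)=
 \begin{cases}1&(\pi\in\Gamma'_{\hyp}),\\ 0&(\pi\notin\Gamma'_{\hyp}).\end{cases}
\end{equation}
We say that $\Gamma'$ is \emph{of finite index} if $C(\hat{\Gamma'})$ is, and
we define its index accordingly.

\section{Finite index and algebraic quasi-bases}\label{sec:index}

The counit need not be bounded on $C(\G)$, so we need a quasi-basis lying in
$\cA$.

\begin{prop}\label{prop:basis}
For a right coideal $B$ with an equivariant expectation $E$, the following
are equivalent:
\begin{enumerate}[\upshape(i)]
 \item $B$ is of finite index.
 \item $\cA=\cA_F\cB$ for some finite set $F\subset\irr\G$.
 \item There are $w_1,\dots,w_n\in\cA$ with $x=\sum_kw_kE(w_k^*x)$ for all
 $x\in\cA$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $(y_k,z_k)$ be a quasi-basis. Choose $v_k\in\cA$
with $\sum_k\nor{y_k}\nor{z_k-v_k^*}<1$, and a finite set $F$ such that
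$\cA_F$ contains every $v_k$. If $x\in\cA$ is orthogonal to $\cA_F\cB$, then
$E(v_k^*x)=0$ by \eqref{eq:adj}. Thus $x=\sum_ky_kE((z_k-v_k^*)x)$, and
taking norms gives $x=0$. Since $\cA_F\cB$ is the direct sum of its
intersections with the finite dimensional spaces $\cA_\pi$, it equals $\cA$.

(ii) $\Rightarrow$ (iii). Let $v_1,\dots,v_n$ be the entries of the matrices
$U_\pi$ for $\pi\in F$, and define a right $\cB$-linear map on $\cA$ by
\[
 Tx=\sum_kv_kE(v_k^*x).
\]
By \eqref{eq:conv} and unitarity, the contribution of $U_\pi=(u_{ij})$ to $Tx$
is
\begin{equation}\label{eq:T}
 \sum_{i,j,l}\omega(u_{il}^*x_{(1)})\,u_{ij}u_{lj}^*\,x_{(2)}
 =\sum_i\omega(u_{ii}^*x_{(1)})\,x_{(2)}.
\end{equation}
So $T$ preserves each $\cA_\sigma$. By \eqref{eq:adj} we have
$\ip{x,Tx}=\sum_k\ip{E(v_k^*x),E(v_k^*x)}$. This is non-negative, and it
vanishes only if $x$ is orthogonal to $\cA_F\cB=\cA$. Hence $T$ is positive
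definite on each $\cA_\sigma$, and we can define the symmetric operator
$R=T^{-1/2}$ on $\cA$.

The eigenspaces of $T$ are right $\cB$-modules and span $\cA$, so $R$ is right
$\cB$-linear. Put $w_k=Rv_k$. For $b\in\cB$ we have
$\ip{v_kb,Rx}=\ip{w_kb,x}$, which by \eqref{eq:adj} means
$E(v_k^*Rx)=E(w_k^*x)$. Therefore
\[
 x=RTRx=\sum_kw_kE(v_k^*Rx)=\sum_kw_kE(w_k^*x).
\]

(iii) $\Rightarrow$ (i). The identity extends to $C(\G)$ by continuity. Taking
adjoints, we see that $(w_k,w_k^*)$ is a quasi-basis.
\end{proof}

\begin{coro}\label{coro:cosets}
A quantum subgroup $\Gamma'$ of $\Gamma$ is of finite index if and only if
$\Gamma'_{\hyp}$ is of finite index in $\Gamma_{\hyp}$.
\end{coro}

\begin{proof}
Here $\cA_F\cB=\cA_{F\Gamma'_{\hyp}}$, so (ii) says that finitely many cosets
cover $\Gamma_{\hyp}$.
\end{proof}

\section{Descent to the unimodularization}\label{sec:descent}

\subsection{The maximal Kac quantum subgroup}
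Let $I$ be the ideal of $\cA$ generated by the elements $S^2(x)-x$. It is a
Hopf $*$-ideal, and the \emph{maximal Kac quantum subgroup} $\G_{\Kac}$ is
defined by $\cO(\G_{\Kac})=\cA/I$ (\cite[Subsection 2.3]{NY16}). Its dual
$\Gamma_{\uni}$ is the \emph{unimodularization} of $\Gamma$. The letter $q$
denotes both the quotient map $\cA\to\cA/I$ and the corresponding morphism
$\Gamma\to\Gamma_{\uni}$.

\begin{lemm}\label{lemm:trace}
Every $*$-homomorphism $\theta\colon\cA\to M_n(\C)$, unital or not, vanishes
on $I$.
\end{lemm}

\begin{proof}
Fix $U_\pi=(u_{ij})$ as in \eqref{eq:S2}. Applying $S$ to
$\sum_jS(u_{ij})u_{ji}=1$ gives $\sum_ju_{ij}^*S^2(u_{ij})=1$, that is,
$\sum_ja_ju_{ij}^*u_{ij}=a_i1$. Put $c=\Tr\theta(1)$ and
\[
 m_{ij}=\Tr\theta(u_{ij}^*u_{ij})=\Tr\theta(u_{ij}u_{ij}^*)\ge0.
\]
Then $\sum_ja_jm_{ij}=ca_i$, and $\sum_im_{ij}=\sum_jm_{ij}=c$ by unitarity.
Hence
\[
 \sum_{i,j}(a_i-a_j)^2m_{ij}=c\sum_ia_i^2-2c\sum_ia_i^2+c\sum_ja_j^2=0.
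\]
Thus $\theta(u_{ij})=0$ whenever $a_i\ne a_j$, and so
$\theta\circ S^2=\theta$ by \eqref{eq:S2}.
\end{proof}

\begin{prop}\label{prop:descent}
If $B$ is a finite index right coideal, then $\omega=\omega_{\Kac}\circ q$ for
a state $\omega_{\Kac}$ on $\cO(\G_{\Kac})$.
\end{prop}

\begin{proof}
Take $(w_k)$ as in Proposition \ref{prop:basis}. We have
$E(xy)=\sum_kE(xw_k)E(w_k^*y)$ for $x,y\in\cA$, and applying $\eps$ yields
\begin{equation}\label{eq:mult}
 \omega(xy)=\sum_k\omega(xw_k)\,\omega(w_k^*y).
\end{equation}
Also $\omega(x^*)=\bar{\omega(x)}$ and $\omega(1)=1$. It follows that
$\omega$ is a state and that
$\theta(x)=(\omega(w_k^*xw_l))_{k,l}$ is a $*$-homomorphism into $M_n(\C)$.
Using \eqref{eq:mult} twice, we get
\[
 \omega(x)=\sum_{k,l}\omega(w_k)\,\theta(x)_{kl}\,\omega(w_l^*).
\]
By Lemma \ref{lemm:trace}, $\omega$ vanishes on $I$.
\end{proof}

\subsection{The stable kernel and the main theorem}
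For $\pi\in\Gamma_{\hyp}$, let $q_{\hyp}(\pi)$ be the set of irreducible
summands of the restriction of $\pi$ to $\G_{\Kac}$. A subset
$H\subset\Gamma_{\hyp}$ is \emph{$q_{\hyp}$-stable} if it contains every
$\sigma$ such that $q_{\hyp}(\sigma)$ meets $q_{\hyp}(\pi)$ for some
$\pi\in H$. The \emph{stable kernel} $\stker q_{\hyp}$ is the smallest
$q_{\hyp}$-stable subhypergroup. Let
\[
 \Sigma=\{\pi\in\Gamma_{\hyp}\mid
 \pi\text{ has a non-zero $\G_{\Kac}$-invariant vector}\}.
\]

\begin{lemm}\label{lemm:kernel}
The stable kernel is the subhypergroup $N$ generated by $\Sigma$, and
$\pi N=N\pi$ for all $\pi\in\Gamma_{\hyp}$.
\end{lemm}

\begin{proof}
The set $\Sigma$ contains the unit and is closed under conjugation, so
$N=\bigcup_{m\ge1}\Sigma^m$. By Frobenius reciprocity for $\G_{\Kac}$, the
sets $q_{\hyp}(\pi)$ and $q_{\hyp}(\sigma)$ meet exactly when
$\bar{\pi}\otimes\sigma$ has a non-zero $\G_{\Kac}$-invariant vector. This
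says that $\bar{\pi}\sigma$ meets $\Sigma$, or equivalently that
$\sigma\in\pi\Sigma$. Using $\sigma\otimes\bar{\pi}$ instead, we find that the
same condition is equivalent to $\sigma\in\Sigma\pi$.

Thus $\pi\Sigma=\Sigma\pi$, which gives $\pi N=N\pi$. Moreover a
subhypergroup $H$ is stable if and only if $H\Sigma\subset H$, that is, if and
only if $N\subset H$.
\end{proof}

\begin{thrm}\label{thrm:main}
Let $q\colon\Gamma\to\Gamma_{\uni}$ be the unimodularization of a discrete
quantum group, and put $N=\stker q_{\hyp}$. Then
$\Gamma'\mapsto N\backslash\Gamma'_{\hyp}/N$ is a bijection from the finite
index quantum subgroups of $\Gamma$ onto the finite index subhypergroups of
$N\backslash\Gamma_{\hyp}/N$.
\end{thrm}

\begin{proof}
Let $\Gamma'$ be of finite index. Take $\pi\in\Sigma$ and $\xi\ne0$ with
$(\id\otimes q)(U_\pi)(\xi\otimes1)=\xi\otimes1$. Applying
$\id\otimes\omega_{\Kac}$ gives $(\id\otimes\omega)(U_\pi)\xi=\xi$, so
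$\pi\in\Gamma'_{\hyp}$ by \eqref{eq:indicator}. Hence
$N\subset\Gamma'_{\hyp}$ by Lemma \ref{lemm:kernel}. Together with Corollary
\ref{coro:cosets}, this identifies the finite index quantum subgroups of
$\Gamma$ with the finite index subhypergroups of $\Gamma_{\hyp}$ containing
$N$.

By Lemma \ref{lemm:kernel} again, $N\pi N=\pi N$ and
$N\pi N\sigma N=\pi\sigma N$. So the surjection
$p\colon\pi\mapsto\pi N$ onto $N\backslash\Gamma_{\hyp}/N$ satisfies
$p(\pi\sigma)=p(\pi)p(\sigma)$ and preserves conjugation. If $H$ is a
subhypergroup containing $N$, each coset $\pi H=\pi HN$ is a union of fibres
of $p$, and its image is $p(\pi)p(H)$. Consequently $H\mapsto p(H)$ is a
bijection from these subhypergroups onto all subhypergroups of the quotient,
with inverse given by taking preimages, and it preserves the number of cosets.
\end{proof}

\begin{rema}
For an arbitrary subhypergroup $N\subset H$, the cosets of $N\backslash H/N$
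correspond to the double cosets $N\pi H$. Their number can be finite while $H$
has infinite index, even for groups. The correspondence theorem for closed
subsets (\cite[Theorem 3.4.6]{Zie23}) invoked in \cite{Hos25} therefore has to
be supplemented by an argument such as the equality $\pi N=N\pi$.
\end{rema}

Proposition \ref{prop:descent} also shows that finite index coideals are
induced from $\G_{\Kac}$.

\begin{coro}[{cf.\ \cite[Proposition 4.5]{Hos25}}]\label{coro:induced}
Let $B\subset C(\G)$ be a finite index right coideal. Then $q(\cB)$ is the
algebraic core of a right coideal $B_{\Kac}\subset C(\G_{\Kac})$ with the same
index, and
\[
 \cB=\{x\in\cA\mid(q\otimes\id)\Delta(x)\in q(\cB)\otimes\cA\}.
\]
If $B$ comes from a quantum subgroup of $\Gamma$, then $B_{\Kac}$ comes from a
quantum subgroup of $\Gamma_{\uni}$.
\end{coro}

\begin{proof}
The inclusion $\subset$ is clear. If $x$ lies in the right-hand side, then
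$E(x)=(\omega_{\Kac}q\otimes\id)\Delta(x)=x$, because $\omega_{\Kac}$ agrees
with the counit on $q(\cB)$.

As with convolution by any state, $E'=(\omega_{\Kac}\otimes\id)\Delta$ extends
to a unital completely positive map on $C(\G_{\Kac})$. Since $E'q=qE$, it is
an equivariant expectation onto the closure $B_{\Kac}$ of $q(\cB)$, whose core
is $q(\cB)$, and $(q(w_k),q(w_k)^*)$ is a quasi-basis for it.

The indices agree once we know that $\sum_kw_kw_k^*$ is a scalar. By
\eqref{eq:T}, the operator $T$, and hence $R$, acts only on the first index of
$u_{ij}$. Writing $Ru_{ij}=\sum_lr_{il}u_{lj}$ with $r_{il}\in\C$, we obtain
$\sum_j(Ru_{ij})(Ru_{ij})^*=\sum_l|r_{il}|^21$, as required. Finally, $q(\cB)$
is a Hopf $*$-subalgebra whenever $\cB$ is.
\end{proof}

\begin{rema}
In \cite{Hos25} the induction formula is written as $\cB=q^{-1}(q(\cB))$. It
should be understood in the sense above, since $\cB$ need not contain
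$\ker q$. For example, let $\cB=\cO(SO_t(3))\subset\cO(SU_t(2))$ with $0<t<1$.
The off-diagonal entries of the fundamental representation lie in $\ker q$ but
not in $\cB$.
\end{rema}

\section{Application to free products}\label{sec:free}

Lemma \ref{lemm:kernel} also shortens the treatment of free products. Let
$\Gamma=\ast_\lambda\Gamma_\lambda$. By \cite[Theorems 3.4 and 3.10]{Wan95},
$\cA$ is the free product of the algebras $\cO(\hat{\Gamma_\lambda})$, and the
non-trivial irreducible representations of $\hat{\Gamma}$ are the alternating
tensor products of non-trivial irreducible representations of the factors. In
particular $\Gamma_{\hyp}$ depends only on the hypergroups
$(\Gamma_\lambda)_{\hyp}$. We write $I_\lambda,\Sigma_\lambda,N_\lambda$ for
the objects of Section \ref{sec:descent} attached to $\Gamma_\lambda$.

\begin{prop}[{cf.\ \cite[Proposition 5.3]{Hos25}}]\label{prop:free}
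If each $D_\lambda=(\Gamma_\lambda)_{\hyp}/N_\lambda$ is a group, then
$\Gamma_{\hyp}/N$ is canonically isomorphic to $D=\ast_\lambda D_\lambda$.
\end{prop}

\begin{proof}
The $D_\lambda$-gradings of the factors define a Hopf $*$-homomorphism
$f\colon\cA\to\C[D]$, with $(\id\otimes f)(U_\pi)=1\otimes\deg\pi$ for a
multiplicative map $\deg\colon\Gamma_{\hyp}\to D$. Since $S^2=\id$ on $\C[D]$,
the map $f$ vanishes on $I$. So $\deg$ is trivial on $\Sigma$ and descends to
$\Gamma_{\hyp}/N$.

In the other direction, $I_\lambda\subset I$ gives
$\Sigma_\lambda\subset\Sigma$, and hence multiplicative maps
$D_\lambda\to\Gamma_{\hyp}/N$. Their values satisfy
$a\bar{a}=\bar{a}a=\{e\}$. The elements with this property form a group, since
$c,c'\in ab$ implies $c'\in a\bar{a}c=\{c\}$. We thus obtain a homomorphism
$j\colon D\to\Gamma_{\hyp}/N$. It is surjective by the description of the
irreducible representations, and injective because $\deg\circ j=\id$.
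\end{proof}

\begin{coro}[{\cite[Corollary 5.7]{Hos25}}]
Let $K_\lambda$ be connected simply connected compact Lie groups, with weight
lattices $P_\lambda$ and root lattices $Q_\lambda$, and put
$D=\ast_\lambda P_\lambda/Q_\lambda$. Taking preimages under the natural
grading is an index-preserving bijection from the finite index subgroups of
$D$ onto the finite index quantum subgroups of $\ast_\lambda\hat{K_\lambda}$.
\end{coro}

\begin{proof}
We use the deformation argument of \cite{Hos25}. By Corollary
\ref{coro:cosets}, the bijection may be checked after replacing each
$K_\lambda$ by its Drinfeld--Jimbo deformation with parameter $0<t<1$, which
has the same fusion rules and weights. Its maximal Kac quantum subgroup is the
maximal torus (\cite[Lemma 4.10]{Tom07}). Thus $\Sigma_\lambda$ consists of
the irreducible representations with a zero weight, that is, those with
highest weight in $Q_\lambda$. Hence $N_\lambda=\Sigma_\lambda$ and
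$D_\lambda=P_\lambda/Q_\lambda$. Proposition \ref{prop:free} and Theorem
\ref{thrm:main} now give the bijection.

To compute the index of the preimage of $H\subset D$, choose for each coset
$c\in D/H$ an irreducible representation $(u^c_{ij})$ with degree in $c$. For
$x\in\cA_\sigma$, the sum $\sum_ju^c_{1j}E((u^c_{1j})^*x)$ equals $x$ if
$\deg\sigma\in c$, and is $0$ otherwise. So the pairs
$(u^c_{1j},(u^c_{1j})^*)$ form a quasi-basis, and $\Index E=[D:H]\,1$.
\end{proof}

\end{document}
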